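\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Hull}{{\rm Hull}}

\begin{document}

\begin{center}
{\Large \bf Pressing down, splitting, and mutual stationarity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Fodor's lemma for mutually stationary sequences fails in $L$,
already on the $\aleph_n$ and at cofinality $\omega_1$. If a huge cardinal is
consistent, then so is a mutually stationary sequence of one fixed cofinality
which cannot be split into two. Without the restriction on cofinalities, such
a sequence exists as soon as there is a measurable cardinal. This answers
questions which go back to Foreman and Magidor.
\end{abstract}

Mutual stationarity was introduced by Foreman and Magidor in \cite{fm}, which
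may be consulted for background. Let $K$ be a set of regular uncountable
cardinals with no largest element, and let
${\vec S} = (S_\lambda \colon \lambda \in K)$, where
$S_\lambda \subset \lambda$. A set $X$ {\em meets} ${\vec S}$ if
$\sup(X \cap \lambda) \in S_\lambda$ for all $\lambda \in K \cap X$. The
sequence ${\vec S}$ is {\em mutually stationary} if for every
$F \colon [\sup K]^{<\omega} \rightarrow \sup K$ it is met by a subset of
$\sup K$ which is closed under $F$. Equivalently, if $\chi > \sup K$ is
regular, then every structure on $H_\chi$ in a countable language has an
elementary substructure $X$ which meets ${\vec S}$. If $X$ can always be chosen
so that its elements yield a cofinal subset of
$\prod_{\lambda \in K \cap X} (X \cap \lambda)$, then ${\vec S}$ is
{\em tightly stationary}.

Foreman and Magidor proved versions of Fodor's lemma and of Solovay's splitting
theorem for tightly stationary sequences. It has remained open whether mutual
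stationarity is enough for these theorems (cf.~\cite{foreman}, \cite{chen},
\cite{chen-neeman}). We consider the following weak forms of them, in which
${\vec S}$ is assumed to be mutually stationary.

\begin{itemize}
\item[(F)] If $r$ is a regressive function on
$\bigcup_{\lambda \in K} S_\lambda$, then for some $g \in \prod K$ the sets
$\{ \gamma \in S_\lambda \colon r(\gamma) \leq g(\lambda) \}$ form a mutually
stationary sequence.
\item[(S)] There are mutually stationary sequences ${\vec S}^0$ and
${\vec S}^1$ such that $S^0_\lambda$ and $S^1_\lambda$ are disjoint subsets of
$S_\lambda$ for each $\lambda \in K$.
\end{itemize}

Both statements are true at cofinality $\omega$, as there every sequence of
stationary sets is mutually stationary (cf.~\cite{fm}). For the same reason, in
Ben-Neria's model from \cite{omer} they are true for sequences of a fixed
cofinality on the $\aleph_n$. Golshani and Shelah \cite{golshani-shelah} have
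recently proved pressing down theorems for another notion of stationarity in
products. The closest negative result known to us is due to Cummings, Foreman,
and Magidor, and to Foreman and Stepr\=ans:

\begin{thm}\label{old} {\em (cf.~\cite{cfm})}
In some forcing extension there is a mutually stationary sequence on the
$\aleph_n$ which is not tightly stationary.
\end{thm}

Chen and Neeman \cite{chen-neeman} forced that there are such examples on all
increasing $\omega$-sequences of regular cardinals. We are going to refute (F)
and (S) themselves. Our first theorem, together with \cite{omer}, shows that
(F) on the $\aleph_n$ at cofinality $\omega_1$ is independent of {\sf ZFC},
granting large cardinals. It also separates mutual from tight stationarity in
$L$.

\begin{thm}\label{fodor}
Assume $V=L$. There is a mutually stationary sequence
$(S_n \colon 2 \leq n < \omega)$, where $S_n \subset \aleph_n$ consists of
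ordinals of cofinality $\omega_1$, for which {\em (F)} fails and which is not
tightly stationary.
\end{thm}

If $\rho = \min K$ and $T \subset \rho$, let ${\vec S}[T]$ result from
${\vec S}$ by replacing $S_\rho$ with $S_\rho \cap T$. Let us call ${\vec S}$
{\em prime} if
$$\{ T \subset \rho \colon {\vec S}[T] \mbox{ is mutually stationary} \}$$
is an ultrafilter on $\rho$. A prime sequence is mutually stationary, and it
violates (S), since not even its first set can be split.

\begin{thm}\label{huge}
Let $\kappa$ be huge with target $\rho$, and assume $V = L[A]$, where
$A \subset \rho^+$. There is then a prime sequence
$(S_\lambda \colon \lambda \in K)$ with $\min K = \rho$ such that every
$S_\lambda$ consists of ordinals of cofinality $\kappa$.
\end{thm}

Here $\kappa$ is huge with target $\rho > \kappa$ if and only if there is a
$\kappa$-complete normal fine ultrafilter ${\cal U}$ on the set $[\rho]^\kappa$
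of all subsets of $\rho$ of order type $\kappa$
(cf.~\cite[Theorem 24.8]{kanamori}). In this case $\rho$ is inaccessible. The
hypothesis of Theorem \ref{huge} is consistent if a huge cardinal is: force
$2^\rho = \rho^+$ without adding $\rho$-sequences, and pass to $L[A]$ for some
$A \subset \rho^+$ which codes $H_{\rho^+}$ and ${\cal U}$. If the cofinalities
are allowed to vary, then no inner model is needed.

\begin{thm}\label{measurable}
If $\kappa$ is measurable, then there is a prime sequence
$(S_\lambda \colon \lambda \in K)$ with $\min K = \kappa$.
\end{thm}

A {\em scale} will be a sequence of functions which is increasing and cofinal
in a given product modulo bounded sets. For Theorem \ref{measurable} we quote
the following result of Shelah.

\begin{thm}\label{shelah} {\em (\cite[Claim 2.1, p.~55]{shelah})}
If $\mu$ is a singular cardinal of uncountable cofinality, then there is a club
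$C \subset \mu$ of cardinals such that $\prod_{\nu \in C} \nu^+$ carries a
scale of length $\mu^+$.
\end{thm}

Two familiar facts about elementary substructures will be used as well. The
first is due to Baumgartner \cite{baumgartner}, and the second is folklore.
From now on $\chi$ is a sufficiently large regular cardinal.

\begin{lemma}\label{hulls}
Let $X \prec H_\chi$.

{\em (1)} Let $\rho \in X$ be regular and uncountable, let
$0 < \delta \leq \sup(X \cap \rho)$, and let $X[\delta]$ be the set of all
$G(s)$, where $G \in X$ is a function on $\rho^{<\omega}$ and
$s \in \delta^{<\omega}$. Then $X \cup \delta \subset X[\delta] \prec H_\chi$,
and $\sup(X[\delta] \cap \nu) = \sup(X \cap \nu)$ for every regular
$\nu \geq \rho$ in $X$.

{\em (2)} Let $\lambda \in X$, and suppose that
$\cf(\sup(X \cap \nu)) > \omega$ for every regular uncountable
$\nu \in X \cap \lambda$. If $\varepsilon < \sup(X \cap \lambda)$ is a limit
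point of $X \cap \lambda$ of cofinality $\omega$, then $\varepsilon \in X$.
\end{lemma}

{\sc Proof.} (1) Elementarity follows from the Tarski--Vaught test. If
$G(s) < \nu$, pick $\varepsilon \in X \cap \rho$ with
$s \in \varepsilon^{<\omega}$. Then
$G(s) \leq \sup(\nu \cap G[\varepsilon^{<\omega}]) \in X \cap \nu$.

(2) Otherwise the least ordinal $\eta \in X$ above $\varepsilon$ is a limit
ordinal below $\lambda$. Let $\nu = \cf(\eta)$. An increasing cofinal map from
$\nu$ to $\eta$ which lies in $X$ sends $X \cap \nu$ cofinally into
$\varepsilon$. Thus $\nu > \omega$ and $\cf(\sup(X \cap \nu)) = \omega$,
contrary to the hypothesis. \hfill $\square$

\bigskip
The idea behind all three theorems comes from Schindler's note \cite{ralf}
(cf.~also \cite{gss}). There, the ordinals $\sup(X \cap \mu^+)$, for club many
$\mu$, are computed from Skolem hulls of just finitely many levels of the core
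model, the exceptional $\mu$ being removed by pressing down. This yields a
bound in pcf theory. We use the same dependence between the ordinals
$\sup(X \cap \lambda)$ for passing information between the coordinates of
${\vec S}$. Each $S_\lambda$ will put a mild demand on the level at which its
elements are collapsed. If $X$ meets ${\vec S}$, then a single level has to
satisfy a whole tail of these demands, and this restricts $X$ severely. Lemma
\ref{main} below makes this precise. It is a variant of the argument by which
sequences that are {\em not} mutually stationary were obtained in
\cite[Theorems 24 and 27]{fm} and in \cite{ralf-ms}. In the proof of Theorem
\ref{measurable}, scales and pressing down take the place of the levels.

If $B$ is a set of ordinals, we write $J^B_\alpha$ for the $\alpha^{\rm th}$
level of the Jensen hierarchy of $L[B]$, with $B$ as a predicate. We write
$\Hull^B_\alpha(Q)$ for the set of its elements which are definable over it
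from parameters in $Q$. This is an elementary substructure. We only need the
basic facts about this hierarchy (cf.~\cite{jensen}): condensation, the uniform
$\Sigma_1$ definability of the levels and of their well-orders, and the fact
that the satisfaction relation of $J^B_\alpha$ belongs to
$J^B_{\alpha+\omega}$.

Let $\rho \leq \mu$ be infinite ordinals, and let $B \subset \mu$. A pair
$(\beta,\delta)$ is a {\em precode for $\gamma$ over $(B,\rho,\mu)$} if

\begin{itemize}
\item[(a)] $\mu < \gamma \leq \beta$, $\beta$ is a multiple $\rho \cdot \iota$
of $\rho$, and $\delta$ is a limit ordinal with $0 < \delta \leq \rho$, and
\item[(b)] every nonzero ordinal below $\gamma$ is the image of $\mu$ under a
function in $J^B_\beta$, but no function in $J^B_{\beta+\delta}$ maps $\mu$
onto $\gamma$.
\end{itemize}

\noindent In this case $(\beta,\xi)$ is also a precode for $\gamma$ whenever
$0 < \xi < \delta$ is a limit ordinal. For $P \subset \mu+1$ we put
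$$N_\eta(P) = \Hull^B_{\beta+\eta}(P \cup \{ \beta,\gamma \}) \quad
\mbox{and} \quad N_{<\xi}(P) = \bigcup_{0<\eta<\xi} N_\eta(P).$$
By (b), each $N_\eta(\mu+1) \cap \gamma$ is an ordinal. A precode is a
{\em code} if

\begin{itemize}
\item[(c)] $N_{<\delta}(\mu+1) = J^B_{\beta+\delta}$.
\end{itemize}

\noindent Notice that, by (a), the pair $(\beta,\delta)$ is determined by
$\rho$ and $\beta+\delta$.

\begin{lemma}\label{codes}
Let $(\beta,\delta)$ be a precode for $\gamma$ over $(B,\rho,\mu)$.

{\em (1)} Let $\delta \cup \{ \rho,\mu \} \subset P \subset \mu+1$, let
$\sigma$ invert the transitive collapse of $N_{<\delta}(P)$, and let bars
denote preimages under $\sigma$. Then
$\sigma \colon J^{\bar B}_{{\bar \beta}+\delta} \rightarrow
J^B_{\beta+\delta}$ is $\Sigma_1$ elementary. For $0 < \eta < \delta$ it
restricts to a fully elementary map from $J^{\bar B}_{{\bar \beta}+\eta}$ to
$J^B_{\beta+\eta}$. Moreover, $({\bar \beta},\delta)$ is a code for
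${\bar \gamma}$ over $({\bar B},{\bar \rho},{\bar \mu})$.

{\em (2)} Suppose that $(\beta,\delta)$ is a code. If $\alpha$ is a limit
ordinal and no function in $J^B_\alpha$ maps $\mu$ onto $\gamma$, then
$\alpha \leq \beta+\delta$. In particular, $\gamma$ has no other code over
$(B,\rho,\mu)$.
\end{lemma}

{\sc Proof.} (1) If $0 < \eta < \eta' < \delta$, then
$J^B_{\beta+\eta} \in N_{\eta'}(P)$, because $\eta \in P$. Hence the
$N_\eta(P)$ increase with $\eta$, and their union is $\Sigma_1$ elementary in
$J^B_{\beta+\delta}$. As $\sigma$ is the identity on $\delta$, condensation
gives $\sigma(J^{\bar B}_{{\bar \beta}+\eta}) = J^B_{\beta+\eta}$ for all
$\eta < \delta$. This yields the assertions about $\sigma$. Clauses (a) and (b)
pull back under $\sigma$. If $x \in N_\eta(P)$, then $\sigma^{-1}(x)$ is
definable over $J^{\bar B}_{{\bar \beta}+\eta}$ from ${\bar \beta}$,
${\bar \gamma}$, and ordinals $\leq {\bar \mu}$. This gives (c).

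(2) By (c), and since $\delta \leq \mu$, every element of $J^B_{\beta+\delta}$
is definable over that structure from $\beta$, $\gamma$, and ordinals
$\leq \mu$. So $J^B_{\beta+\delta+\omega}$ contains a map from $\mu$ onto
$\gamma$, and therefore $\alpha \leq \beta+\delta$. It follows that any two
codes for $\gamma$ have the same sum, and so they are equal.
\hfill $\square$

\bigskip
The next lemma will provide sets which meet our sequences.

\begin{lemma}\label{existence}
Let $\lambda = \mu^+ \leq \beta$, and let $y \subset P \subset \mu+1$, where
$y \not= \emptyset$ is closed under $\eta \mapsto \eta+\omega$. Put
$\delta = \sup y$ and
$$X = \bigcup_{0 < \eta \in y} \Hull^B_{\beta+\eta}(P \cup \{ \beta \}) ,$$
and suppose that $\mu, \lambda \in X$. Then
$\cf(\sup(X \cap \lambda)) = \cf(\delta)$. If $(\beta,\delta)$ is a precode for
$\lambda$ over $(B,\rho,\mu)$, then the pair $({\bar \beta},\delta)$ obtained
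by collapsing $N_{<\delta}(\mu+1)$ is a code for $\sup(X \cap \lambda)$ over
$(B,\rho,\mu)$.
\end{lemma}

{\sc Proof.} As $y \subset P$, the union which defines $X$ is increasing. For
$0 < \eta < \delta$ let
$$\varepsilon_\eta = \sup ( \lambda \cap
\Hull^B_{\beta+\eta}((\mu+1) \cup \{ \beta,\lambda \}) ) < \lambda.$$
These ordinals are nondecreasing in $\eta$, and
$X \cap \lambda \subset \sup_\eta \varepsilon_\eta$. If
$\eta' \geq \eta+\omega$, then $\varepsilon_\eta$ is definable over
$J^B_{\beta+\eta'}$ from $\beta$, $\eta$, $\mu$, and $\lambda$. Thus
$\varepsilon_\eta < \varepsilon_{\eta+\omega}$, and $\varepsilon_\eta \in X$
whenever $\eta \in y$. So $\sup(X \cap \lambda) = \sup_\eta \varepsilon_\eta$,
an ordinal of cofinality $\cf(\delta)$. In the case of a precode this ordinal
is $N_{<\delta}(\mu+1) \cap \lambda$, and Lemma \ref{codes} (1) applies.
\hfill $\square$

\bigskip
Conversely, the codes attached to an arbitrary $X$ eventually come from a
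single level.

\begin{lemma}\label{main}
Let $\pi \colon M \cong X \prec H_\chi$, where $M$ is transitive. Let
$A, \rho \in X$, where $\rho$ is regular and uncountable and
$X \cap \rho \in \rho$. Let $D \subset X$ be a nonempty set of successor
cardinals such that for every $\lambda = \mu^+ \in D$,

\begin{itemize}
\item[{\em (i)}] $A \subset \mu$, $\rho \leq \mu$, and $\sup(X \cap \lambda)$
has a code $(\beta_\lambda,\delta_\lambda)$ over $(A,\rho,\mu)$ with
$\cf(\delta_\lambda) > \omega$, and
\item[{\em (ii)}] $\cf(\sup(X \cap \nu)) > \omega$ for every regular
uncountable $\nu \in X \cap \lambda$.
\end{itemize}

\noindent Then there are ${\bar \beta}$ and $\delta^* \leq X \cap \rho$ such
that the following hold for all $\lambda = \mu^+$ in a nonempty final segment
of $D$. We have $\delta_\lambda = \delta^*$, and $({\bar \beta},\delta^*)$ is a
code for $\pi^{-1}(\lambda)$ over $\pi^{-1}(A,\rho,\mu)$. Moreover, there is a
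map
$$\sigma_\lambda \colon J^{\pi^{-1}(A)}_{{\bar \beta}+\delta^*} \rightarrow
J^A_{\beta_\lambda+\delta^*}$$
as in Lemma {\em \ref{codes} (1)} which sends ${\bar \beta}$ to $\beta_\lambda$
and agrees with $\pi$ below $\pi^{-1}(\lambda)$.
\end{lemma}

{\sc Proof.} Let us first consider a single $\lambda = \mu^+ \in D$. Put
$\gamma = \sup(X \cap \lambda)$, and write $(\beta,\delta)$ for its code. For
limit ordinals $\xi$ with $0 < \xi < \delta$ let
$\gamma^\xi = N_{<\xi}(\mu+1) \cap \gamma$. By Lemma \ref{codes} (1),
$\gamma^\xi$ has a code of the form $(\beta^\xi,\xi)$ over $(A,\rho,\mu)$. As
codes are unique, the $\gamma^\xi$ are distinct from each other and from
$\gamma$. They therefore form a strictly increasing continuous sequence, which
by (c) is cofinal in $\gamma$. In particular $\cf(\gamma) > \omega$. By (ii)
and Lemma \ref{hulls} (2), $\gamma^\xi \in X$ for cofinally many
$\xi < \delta$. For these $\xi$ the code $(\beta^\xi,\xi)$ belongs to $X$, too.
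Since $X \cap \rho$ is transitive, we get $\delta \leq X \cap \rho$.

Let $P = X \cap (\mu+1)$. We verify that
\begin{equation}\label{trace}
N_{<\delta}(P) \cap \gamma = X \cap \lambda.
\end{equation}
Given $0 < \eta < \delta$, choose $\xi > \eta$ with $\gamma^\xi \in X$. For
$Q \subset \mu+1$ put
$$h(Q) = \gamma^\xi \cap
\Hull^A_{\beta^\xi+\eta}(Q \cup \{ \beta^\xi,\gamma^\xi \}).$$
Lemma \ref{codes} (1) provides an elementary map from $J^A_{\beta^\xi+\eta}$ to
$J^A_{\beta+\eta}$ which is the identity on $\gamma^\xi$ and sends
$(\beta^\xi,\gamma^\xi)$ to $(\beta,\gamma)$. Hence
$h(Q) = N_\eta(Q) \cap \gamma$. On the other hand $J^A_{\beta^\xi+\eta} \in X$,
so that $h(P) = X \cap h(\mu+1)$. This shows that
$N_\eta(P) \cap \gamma = X \cap N_\eta(\mu+1) \cap \gamma$. Taking the union
over $\eta$ and using (c), we obtain (\ref{trace}).

Let $\sigma_\lambda$ invert the collapse of $N_{<\delta}(P)$, and let
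$\sigma_\lambda({\bar \beta}_\lambda) = \beta$. By (\ref{trace}),
$\sigma_\lambda$ agrees with $\pi$ below $\pi^{-1}(\lambda)$ and sends
$\pi^{-1}(\lambda)$ to $\gamma$. So $({\bar \beta}_\lambda,\delta_\lambda)$ is
a code for $\pi^{-1}(\lambda)$ over $\pi^{-1}(A,\rho,\mu)$.

Now let $\lambda' \in D$ be above $\lambda$. The map $\sigma_{\lambda'}$ sends
$\pi^{-1}(\mu)$ to $\mu$ and $\pi^{-1}(\lambda)$ to the cardinal $\lambda$.
Its domain thus contains no function from $\pi^{-1}(\mu)$ onto
$\pi^{-1}(\lambda)$. By Lemma \ref{codes} (2),
$${\bar \beta}_{\lambda'} + \delta_{\lambda'} \leq
{\bar \beta}_\lambda + \delta_\lambda.$$
These sums must be constant on a final segment of $D$, and then so are the
pairs $({\bar \beta}_\lambda,\delta_\lambda)$. \hfill $\square$

\bigskip
{\sc Proof} of Theorem \ref{fodor}. We work with the empty predicate and omit
it from the levels and hulls. Call $\beta$ {\em small} if
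$J_{\beta+\omega}$ satisfies the following statement: there is a map from some
ordinal $\varepsilon$ onto $J_\beta$, where every ordinal less than
$\varepsilon$ has only finitely many infinite cardinals below it.

Let $S_2 = \{ \gamma < \aleph_2 \colon \cf(\gamma) = \omega_1 \}$. For
$n \geq 3$, let $S_n$ consist of those $\gamma < \aleph_n$ of cofinality
$\omega_1$ which have a code $(\beta,\omega_1)$ over
$(\emptyset,\aleph_2,\aleph_{n-1})$ such that $\beta$ is small. For such a
$\gamma$, we use its code to define
$$r(\gamma) = N_\omega(\aleph_{n-1}+1) \cap \gamma.$$
Since $J_{\beta+\omega_1}$ contains a map from $\aleph_{n-1}$ onto
$N_\omega(\aleph_{n-1}+1)$, we have $r(\gamma) < \gamma$. On $S_2$ we let $r$
be $0$.

\bigskip
{\bf Claim 1.} ${\vec S} = (S_n \colon 2 \leq n < \omega)$ is mutually
stationary.
\bigskip

{\sc Proof.} Otherwise let
$F \colon [\aleph_\omega]^{<\omega} \rightarrow \aleph_\omega$ be the
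$<_L$-least counterexample. It is definable without parameters over
$J_{\aleph_{\omega+1}} = H_{\aleph_{\omega+1}}$. The hull of $\aleph_\omega$ in
this structure is transitive, hence equal to some $J_\beta$. Then $\beta$ is a
multiple of $\aleph_2$, and $F$ is definable over $J_\beta$. Also, $\beta$ is
small, because $J_{\beta+\omega}$ contains a map from $\aleph_\omega$ onto
$J_\beta$ and $H_{\aleph_\omega} \subset J_\beta$. For $n \geq 3$,
$(\beta,\omega_1)$ is a precode for $\aleph_n$ over
$(\emptyset,\aleph_2,\aleph_{n-1})$.

Let $X$ be as in Lemma \ref{existence} for $y = P = \omega_1$. It contains $F$
and all the $\aleph_n$, and $X \cap \aleph_\omega$ is closed under $F$. By that
lemma, $\sup(X \cap \aleph_n)$ has cofinality $\omega_1$ for $n \geq 2$, and it
has a code $({\bar \beta},\omega_1)$ for $n \geq 3$. By Lemma \ref{codes} (1),
${\bar \beta}$ is small. So $X \cap \aleph_\omega$ meets ${\vec S}$, which
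contradicts the choice of $F$. \hfill $\square$

\bigskip
{\bf Claim 2.} Let $X \prec H_\chi$ meet ${\vec S}$, and let
$g \in X \cap \prod_{n \geq 2} \aleph_n$. Then
$g(n) < r(\sup(X \cap \aleph_n))$ for all but finitely many $n$.
\bigskip

{\sc Proof.} By Lemma \ref{hulls} (1) we may replace $X$ with $X[\omega_1]$, so
that ${\bar \rho} = X \cap \aleph_2$ is an ordinal with
$\omega_1 < {\bar \rho} < \aleph_2$. Let $\pi \colon J_{\bar \chi} \cong X$,
and put $\nu_n = \pi^{-1}(\aleph_n)$. We apply Lemma \ref{main} with
$\rho = \aleph_2$ and $D = \{ \aleph_n \colon n \geq 3 \}$. It gives a single
${\bar \beta}$ such that for all large $n$, $({\bar \beta},\omega_1)$ is a code
for $\nu_n$ over $(\emptyset,{\bar \rho},\nu_{n-1})$. It also gives maps
$\sigma_n \colon J_{{\bar \beta}+\omega_1} \rightarrow J_{\beta_n+\omega_1}$,
where $(\beta_n,\omega_1)$ is the code for $\sup(X \cap \aleph_n)$.

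As $\nu_n$ is a cardinal of $J_{\bar \chi}$, Lemma \ref{codes} (2) yields
${\bar \chi} \leq {\bar \beta}+\omega_1$. Both ${\bar \chi}$ and ${\bar \beta}$
are multiples of ${\bar \rho} > \omega_1$, and so
${\bar \chi} \leq {\bar \beta}$. Hence
${\bar g} = \pi^{-1}(g) \in J_{\bar \beta}$.

Since $\beta_n$ is small, so is ${\bar \beta}$. Let $f$ be the $<_L$-least map
which witnesses this. Every $\nu_m$ is a cardinal of $J_{{\bar \beta}+\omega}$,
because $\sigma_n(\nu_m) = \aleph_m$ for large $n$. The domain of $f$ is
therefore at most $\sup_m \nu_m$, and ${\bar g} = f(\zeta)$ for some $m$ and
some $\zeta < \nu_m$. Thus each ${\bar g}(n)$ is definable over
$J_{{\bar \beta}+\omega}$ from ${\bar \beta}$ and $\zeta$. For all large $n$,
it follows that
$$g(n) = \pi({\bar g}(n)) = \sigma_n({\bar g}(n))$$
is definable over $J_{\beta_n+\omega}$ from $\beta_n$ and
$\pi(\zeta) < \aleph_{n-1}$. As $g(n) < \sup(X \cap \aleph_n)$, this means that
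$g(n) < r(\sup(X \cap \aleph_n))$. \hfill $\square$

\bigskip
By Claim 2, if $g \in \prod_{n \geq 2} \aleph_n$, then no $X \prec H_\chi$ with
$g \in X$ meets the sequence of the sets
$\{ \gamma \in S_n \colon r(\gamma) \leq g(n) \}$. So (F) fails. Furthermore,
if $X \prec H_\chi$ meets ${\vec S}$, we may pick $h(n) \in X \cap \aleph_n$
above $r(\sup(X \cap \aleph_n))$ for each $n$. No element of
$X \cap \prod_{n \geq 2} \aleph_n$ dominates $h$, and so ${\vec S}$ is not
tightly stationary. \hfill $\square$

\bigskip
{\sc Proof} of Theorem \ref{huge}. As $V = L[A]$ with $A \subset \rho^+$, we
have $2^\nu = \nu^+$ for all cardinals $\nu \geq \rho$, and $H_\nu = J^A_\nu$
for all cardinals $\nu > \rho^+$. The word ``least'' will refer to the
canonical well-order of $L[A]$. Let ${\cal U}$ be the least $\kappa$-complete
normal fine ultrafilter on $[\rho]^\kappa$, and let
$$U = \{ T \subset \rho \colon
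\{ y \in [\rho]^\kappa \colon \sup y \in T \} \in {\cal U} \}.$$
This is an ultrafilter on $\rho$. Let $(T_\zeta \colon 0 < \zeta < \rho^+)$ be
its least enumeration.

For $i < \rho^+$ put $\mu_i = \rho^{+i}$ and $\lambda_i = \mu_i^+$. Let
$K = \{ \rho \} \cup \{ \lambda_i \colon i < \rho^+ \}$ and $\Lambda = \sup K$.
Then $K$ is the set of all regular cardinals in $[\rho,\Lambda)$. If
$\lambda = \rho$, or if $\lambda = \lambda_i$ with $i < \rho$, we let
$S_\lambda = \{ \gamma < \lambda \colon \cf(\gamma) = \kappa \}$. Each
remaining $i$ can be written uniquely as $\rho \cdot \zeta + j$, where
$0 < \zeta < \rho^+$ and $j < \rho$. We then let $S_{\lambda_i}$ consist of
those $\gamma < \lambda_i$ of cofinality $\kappa$ which have a code
$(\beta,\delta)$ over $(A,\rho,\mu_i)$ such that
$$\cf(\delta) = \kappa, \qquad \delta > j, \qquad \mbox{and} \qquad
\delta \in T_\zeta.$$
We show that ${\vec S}[T]$ is mutually stationary if and only if $T \in U$.

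\bigskip
{\bf Claim 3.} Every ${\vec S}[T_\zeta]$ is mutually stationary.
\bigskip

{\sc Proof.} Otherwise let $(\zeta_0,F)$ be least such that
$F \colon [\Lambda]^{<\omega} \rightarrow \Lambda$ is a counterexample for
${\vec S}[T_{\zeta_0}]$. Let $\beta = \Lambda^+$. Then $\zeta_0$, $F$, and
$(\mu_i \colon i < \rho^+)$ are definable over $J^A_\beta = H_\beta$ from
$\kappa$ and $\rho$. For $y \subset \rho$ put
$$X_y = \bigcup_{0 < \eta \in y}
\Hull^A_{\beta+\eta}(y \cup \{ \kappa,\rho,\beta \}).$$
This is the union of the countable sets $X_s$, $s \in [y]^{<\omega}$. If
$s \subset \rho$ is finite, then by fineness and countable completeness,
${\cal U}$-almost every $y$ has the following properties:
$X_s \cap \rho \subset y$; $\eta+\omega \in y$ for all $\eta \in s$; and
$\sup y \in T_\zeta$ for all nonzero $\zeta \in X_s \cap \rho^+$. By normality,
some $y \in [\rho]^\kappa$ has these properties for all $s \in [y]^{<\omega}$
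at once.

Put $X = X_y$ and $\delta = \sup y$. Then $X \cap \rho = y$,
$\cf(\delta) = \kappa$, and $\delta \in T_\zeta$ for all nonzero
$\zeta \in X \cap \rho^+$. In particular
$\sup(X \cap \rho) \in S_\rho \cap T_{\zeta_0}$. Let $\lambda_i \in X$, so that
$i, \mu_i \in X$. By Lemma \ref{existence}, applied with
$P = y \cup \{ \kappa,\rho \}$, the ordinal $\sup(X \cap \lambda_i)$ has
cofinality $\kappa$. Suppose that $i = \rho \cdot \zeta + j$, where $\zeta > 0$
and $j < \rho$. Then $(\beta,\delta)$ is a precode for $\lambda_i$ over
$(A,\rho,\mu_i)$, so that $\sup(X \cap \lambda_i)$ has a code with second
coordinate $\delta$. As $\zeta, j \in X$, we have $\delta \in T_\zeta$ and
$\delta > j$. We conclude that $X \cap \Lambda$ meets ${\vec S}[T_{\zeta_0}]$.
But this set is closed under $F$, a contradiction. \hfill $\square$

\bigskip
{\bf Claim 4.} Let $X \prec H_\chi$ meet ${\vec S}$, and let
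$A, \rho, \zeta \in X$, where $0 < \zeta < \rho^+$. Then
$\sup(X \cap \rho) \in T_\zeta$.
\bigskip

{\sc Proof.} Put $\delta = \sup(X \cap \rho) < \rho$ and $X' = X[\delta]$. By
Lemma \ref{hulls} (1), $X' \cap \rho = \delta$, and
$\sup(X' \cap \lambda) = \sup(X \cap \lambda)$ for all $\lambda \in K \cap X$.

We first check that $\cf(\sup(X' \cap \nu)) > \omega$ for every regular
uncountable $\nu \in X' \cap \Lambda$. If $\nu < \rho$, then $\nu \subset X'$.
If $\nu \in K \cap X$, then the cofinality is $\kappa$. In the remaining case
$\nu = \lambda_i$, where $i \in X' \setminus X$. As
$i < \sup(X \cap \rho^+)$, there is a least $k \in X \cap \rho^+$ above $i$. It
is a limit ordinal, and $X \cap k \subset i$. In $\prod_{l<k} \lambda_l$, any
$\mu_k$ many functions have a strict upper bound modulo bounded sets. Since
$2^{\mu_k} = \lambda_k$, this product carries a scale
$(f_\alpha \colon \alpha < \lambda_k)$, which we may take in $X$.

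If two functions from $X$ in this product satisfy $f(l) < f'(l)$ for all large
$l < k$, then they do so from some element of $X \cap k$ on, and hence
$f(i) < f'(i)$. Thus $\alpha \mapsto f_\alpha(i)$ is a strictly increasing map
from $X \cap \lambda_k$ to $X' \cap \lambda_i$. To see that it is cofinal, let
$G(s) < \lambda_i$, where $G \in X$ and $s \in \delta^{<\omega}$. The function
$f(l) = \sup(\lambda_l \cap G[\rho^{<\omega}])$ belongs to
$X \cap \prod_{l<k} \lambda_l$, so it is eventually below $f_\alpha$ for some
$\alpha \in X$. Then $G(s) \leq f(i) < f_\alpha(i)$. It follows that
$\cf(\sup(X' \cap \lambda_i)) = \cf(\sup(X \cap \lambda_k)) = \kappa$.

We may now apply Lemma \ref{main} to $X'$ and
$D = \{ \lambda_{\rho \cdot \zeta + j} \colon j \in X \cap \rho \}$. We obtain
some $\delta^* \leq \delta$ which is the second coordinate of the code for
$\sup(X \cap \lambda_{\rho \cdot \zeta + j})$, for all large
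$j \in X \cap \rho$. By the definition of ${\vec S}$, we have
$\delta^* \in T_\zeta$, and $\delta^* > j$ for all these $j$. So
$\delta = \delta^* \in T_\zeta$. \hfill $\square$

\bigskip
If $T \subset \rho$ is not in $U$, then $\rho \setminus T = T_\zeta$ for some
$\zeta$. By Claim 4, no $X \prec H_\chi$ which contains $A$, $\rho$, and
$\zeta$ meets ${\vec S}[T]$. Together with Claim 3, this shows that ${\vec S}$
is prime. \hfill $\square$

\bigskip
{\sc Proof} of Theorem \ref{measurable}. Let $U$ be a normal measure on
$\kappa$, enumerated as $(T_\zeta \colon 0 < \zeta < 2^\kappa)$. Recall that a
regular uncountable $\nu$ is {\em ineffable} if for any sets $A_k \subset k$,
$k < \nu$, there is some $A \subset \nu$ such that $A_k = A \cap k$ for
stationarily many $k$. Ineffable cardinals are inaccessible, and the set $W$ of
ineffable cardinals below $\kappa$ belongs to $U$.

Let $K$ consist of $\kappa$ and of the cardinals
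$\lambda_{\zeta,i} = \aleph_{\kappa \cdot \zeta + i + 1}$, where
$0 < \zeta < 2^\kappa$ and $i < \kappa$. We put $S_\kappa = W$ and
$$S_{\lambda_{\zeta,i}} = \{ \gamma < \lambda_{\zeta,i} \colon
i < \cf(\gamma) \in W \cap T_\zeta \}.$$

Let $T \in U$, and let a structure on $H_\chi$ be given. We may assume that it
includes $\in$ and has constants for $\kappa$ and our enumeration. Choose a
continuous increasing chain $(X_\eta \colon \eta < \kappa)$ of elementary
substructures of size less than $\kappa$ with
$\eta \subset X_\eta \in X_{\eta+1}$. By normality there is some
$\nu \in T \cap W$ such that $X_\nu \cap \kappa = \nu$ and
$\nu \in \bigcap (U \cap X_\nu)$. If $\lambda_{\zeta,i} \in X_\nu$, then
$\zeta, i \in X_\nu$, and $\sup(X_\nu \cap \lambda_{\zeta,i})$ has cofinality
$\nu$. So $X_\nu$ meets ${\vec S}[T]$, and this sequence is mutually
stationary. As in the previous proof, it remains to show the following.

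\bigskip
{\bf Claim 5.} Let $X \prec H_\chi$ meet ${\vec S}$, and let
$\kappa, \zeta \in X$, where $0 < \zeta < 2^\kappa$. Then
$\sup(X \cap \kappa) \in T_\zeta$.
\bigskip

{\sc Proof.} Put $\nu = \sup(X \cap \kappa) \in W$, and let
$\pi \colon M \cong X$, where $M$ is transitive. As $\nu$ is regular,
$\pi(\nu) = \kappa$. Let $\pi({\bar \zeta}) = \zeta$. For $i < \nu$ let
$$\tau_i = (\aleph_{\nu \cdot {\bar \zeta} + i + 1})^M
\quad \mbox{and} \quad c(i) = \cf^V(\tau_i).$$
Since $X$ meets ${\vec S}$, we have $i \leq \pi(i) < c(i) \in W \cap T_\zeta$.
Also ${\bar \zeta} < (2^\nu)^M < (2^\nu)^+$, so that
$\tau_i < \aleph_{(2^\nu)^+}$. This bound is smaller than any inaccessible
cardinal above $\nu$, and hence $c(i) \leq \nu$. We are done if some $c(i)$
equals $\nu$. Let us assume that $c(i) < \nu$ for all $i < \nu$, and let us
produce an infinite descending sequence of ordinals.

Let $E$ be the club of all nonzero $k < \nu$ which are closed under $c$. Its
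elements are limit cardinals. Let $E' = \{ k \in E \colon \cf^M(k) > \omega \}$.
For $k \in E'$, Theorem \ref{shelah}, applied in $M$, gives a club
$C_k \subset k$ and a sequence $(f^k_\alpha \colon \alpha < \tau_k) \in M$
which in $M$ is a scale in $\prod_{i \in C_k} \tau_i$. We extend each
$f^k_\alpha$ to $k$ by the value $0$. In $V$, we fix a cofinal set
$B_k \subset \tau_k$ of size $c(k)$.

Let $k \in E'$ and $\alpha < \tau_k$. For each $j \in E' \cap k$ we may choose
$b_j \in B_j$ and $s_j < j$ such that
\begin{equation}\label{bound}
f^k_\alpha(i) < f^j_{b_j}(i) \quad \mbox{for all } i \in C_j \setminus s_j.
\end{equation}
There are at most $2^k$ possibilities for the function $j \mapsto (b_j,s_j)$,
and $2^k < c(k)$, because $c(k) > k$ is inaccessible. So one such function
works for all $\alpha$ in an unbounded set $Y_k \subset \tau_k$. Put
$h_k(i) = \sup \{ f^k_\alpha(i) \colon \alpha \in Y_k \}$ for $i < k$.

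Now let $j < k$ be in $E'$. Let $b_j$ be as chosen for $Y_k$, and pick
$b \in Y_j$ above $b_j$. By (\ref{bound}), for all large $i \in C_j$ we have
$h_k(i) \leq f^j_{b_j}(i) < f^j_b(i) \leq h_j(i)$. We may thus define a
regressive function $t_k$ on $E' \cap k$ such that
\begin{equation}\label{descent}
h_k(i) < h_j(i) \quad \mbox{for all } i \in C_j \setminus t_k(j).
\end{equation}
For $k \in E \setminus E'$ we let $t_k = \emptyset$, and we let $C_k$ be a
cofinal subset of $k$ of order type $\omega$.

By the ineffability of $\nu$ there is a stationary $Z \subset E$ such that
$C_j = C_k \cap j$ and $t_j = t_k \cap (j \times j)$ whenever $j < k$ are in
$Z$. The first equation shows that $C_k$ has order type greater than $\omega$
unless $k = \min Z$, so we may assume that $Z \subset E'$. The second shows
that for $j < k$ in $Z$, the value $t_k(j)$ does not depend on $k$. By pressing
down, we may assume that it is a fixed ordinal $t$. Let $j_0 < j_1 < \cdots$ be
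elements of $Z$, and pick $i \in C_{j_0} \setminus t$. Then $i \in C_{j_n}$ for
every $n$, and (\ref{descent}) gives
$h_{j_0}(i) > h_{j_1}(i) > \cdots$. This is absurd, and so Claim 5 and Theorem
\ref{measurable} are proved. \hfill $\square$

\bigskip
Our prime sequences have uncountable length, as they devote a block of
coordinates to each set in the ultrafilter. We have not been able to decide
whether (S) can fail when $K$ is countable, in particular on the $\aleph_n$, or
whether it can fail at cofinality $\omega_1$.

\end{document}
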